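\documentclass[reqno, 12pt]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\aq}{{\mathbb A}_{\mathbb Q}}
\newcommand{\aut}{{\mathcal A}^{\circ}}
\newcommand{\iso}{{\mathcal T}}
\newcommand{\qsel}{{\mathfrak Q}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cZ}{{\mathcal Z}}
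\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sym}{Sym}

\begin{document}

\title[Counting the poles of quotients of $L$-functions]{Counting the poles of quotients of $L$-functions of degrees $n$ and $n-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ and $\rho$ be unitary cuspidal automorphic representations of ${\rm GL}_n(\aq)$ and ${\rm GL}_{n-2}(\aq)$. Unless both are essentially self-dual with respect to one and the same character, we prove that $L(s,\pi)/L(s,\rho)$ has at least $T/(\log T)^A$ poles in the critical strip between the heights $T$ and $2T$, for every large $T$. The bound is unconditional, needs no assumption on the archimedean factors, and is optimal up to the power of the logarithm. The same method applies to isobaric $\rho$ and to Artin $L$-functions.
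\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

We write $\aq$ for the ad\`ele ring of $\Q$, $\aut_n$ for the set of unitary cuspidal automorphic representations of ${\rm GL}_n(\aq)$, and $\iso_n$ for the set of isobaric sums of unitary cuspidal representations of total degree $n$. The finite part of the standard $L$-function of $\sigma$ is $L(s,\sigma)$, and $\tilde\sigma$ is the contragredient of $\sigma$. For $n\ge 3$, $\pi\in\aut_n$ and $\rho\in\iso_{n-2}$, we call the pair $(\pi,\rho)$ {\it polarised} if a single unitary id\`ele class character $\psi$ satisfies both $\pi\cong\tilde\pi\otimes\psi$ and $\rho\cong\tilde\rho\otimes\psi$.

\begin{theorem}\label{mainthm}
Let $\pi\in\aut_n$ and $\rho\in\iso_{n-2}$, and assume that $(\pi,\rho)$ is not polarised. There is a constant $A=A(\pi,\rho)$ such that, for all sufficiently large $T$, the quotient $F_2(s)=L(s,\pi)/L(s,\rho)$ has at least
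\[
\frac{T}{(\log T)^A}
\]
distinct poles in the region $0<\re(s)<1$, $T\le\im(s)\le 2T$.
\end{theorem}

Since $L(s,\rho)$ has $O(T\log T)$ zeros in this region, only the power of $\log T$ can be improved. In Theorem 1.1 of \cite{Rag24}, Raghunathan shows that $F_2$ has infinitely many poles in $\C$, and that infinitely many lie in the critical strip provided that $L(s,\pi_\infty)/L(s,\rho_\infty)$ has finitely many zeros. For pairs that are not polarised, Theorem \ref{mainthm} removes this proviso and replaces ``infinitely many'' by a nearly optimal count. It is a case of Theorem \ref{general}, which also covers Artin $L$-functions (Corollary \ref{artin}).

If $\pi$ is not a twist of its contragredient, the theorem applies to every $\rho$. For $n=3$ this has the following consequence.

\begin{corollary}\label{glthree}
Suppose that $\pi\in\aut_3$ is not a twist of a symmetric square lift from ${\rm GL}_2$. For some $A$ and all large $T$, there are at least $T/(\log T)^A$ distinct zeros of $\zeta(s)$ with ordinates in $[T,2T]$ at which $L(s,\pi)$ has smaller order of vanishing than $\zeta(s)$.
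\end{corollary}

Polarised pairs are also exceptional within each family of twists.

\begin{corollary}\label{twists}
Let $\pi\in\aut_n$ and $\rho\in\iso_{n-2}$ be arbitrary. The conclusion of Theorem \ref{mainthm} holds for
\begin{enumerate}
\item $L(s,\pi)/L(s+i\tau,\rho)$, for all real $\tau$ with at most one exception, and
\item $L(s,\pi)/L(s,\rho\otimes\chi)$, for all unitary id\`ele class characters $\chi$ such that $\chi^2$ lies outside a certain finite set.
\end{enumerate}
\end{corollary}

For two $L$-functions of equal degree, Bombieri and Perelli \cite{BP98} obtained $\gg T\log T$ poles under orthogonality and zero density hypotheses. When the numerator has the larger degree, it has enough zeros to cancel all those of the denominator, and the problem is of a different nature. Booker \cite{Boo15} proved that there are infinitely many poles when the degrees differ by one, and Oliver \cite{Oli26} has recently extended the underlying classification to all degrees below two. For a difference of two, special cases were treated in \cite{Rag99}, \cite{NO20} and \cite{HO22} before \cite{Rag24}. These four papers assume that the number of poles is finite and apply a converse theorem, so they give no rate of growth. Banks \cite{Ban26} has quantitative results in the opposite direction, for the zeros of $L(s,\pi)$ at which a Dirichlet $L$-function does not vanish.

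Our proof uses neither a converse theorem nor the functional equations of the twists of $F_2$. It has two main ingredients. Proposition \ref{cancellation} gives square root cancellation, on average, in certain nonlinear twists of the coefficients of $F_2$. Proposition \ref{testpoly} constructs a Dirichlet polynomial of length about $T$ which correlates with $F_2$, and whose mean square cannot concentrate on a small subset of $[T,2T]$. The second result is what allows us to dispense with any hypothesis on the zeros.

Several ideas are borrowed from elsewhere. Combining the functional equation with the periodicity of $e^{2\pi inx}$ is the basis of the work of Kaczorowski and Perelli \cite{KP11}. Section \ref{secshift} is a soft form of Holowinsky's sieve method \cite{Hol09}. Section \ref{secsing} is in the spirit of Kakutani's theorem on product measures \cite{Kak48} and of Harper's use of random Euler products \cite{Har20}. Section \ref{sectest} uses integers with dense divisors \cite{Ten86}, the abundance of close divisors familiar from \cite{MT84}, and the amplification by short polynomials of Matom\"aki and Radziwi\l\l\ \cite{MR16}.

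One expects $\gg T\log T$ poles for every pair $(\pi,\rho)$, and we fall short of this in two ways. We lose a power of $\log T$, and we prove nothing for polarised pairs such as $(\sym^n\sigma,\sym^{n-2}\sigma)$. The function $\zeta(s)L(s,\chi)$, for a non-principal primitive $\chi$, has only one pole and satisfies all of our axioms except the one that excludes polarisation. The polarised case therefore needs some further input.

\section{The strategy of the proof and the plan of the paper}\label{org}

Write $F_2(s)=\sum a(m)m^{-s}$ and $e(x)=e^{2\pi ix}$. Section \ref{secdef} lists the properties of $F_2$ that we use, and Section \ref{secaut} verifies them. Two are decisive. The numbers $|a(p)|^2$ have a mean $\kappa\ge 2$, and $a(p)$ is not close to any twist of $\overline{a(p)}$.

Let $C$ be a large constant, and put $X=T/C$ and $M=CT$. If $t\asymp T$ is not near the ordinate of a pole, the functional equation identifies a smooth sum $f(t)$ of the terms $a(m)m^{-1/2-it}$ with $m\asymp X$ and a dual sum $f^*(t)$ of length $M$. Thus, if the poles are few, $f$ and $f^*$ nearly agree outside a small set $\cE$. We integrate both against the conjugate of a Dirichlet polynomial $\Phi$ of length about $X$.

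The integral involving $f$ has a diagonal main term. The one involving $f^*$ leads to the sums $\sum_{m\asymp M}\overline{a(m)}e(2\sqrt{mk/N})$ with $k\asymp X$, where $N$ is the conductor. For a modular form of level $N$, Vorono\u{\i} summation shows that these exceed square root size by a factor of about $\sqrt C$. In Sections \ref{secshift}--\ref{seccancel} we prove that there is no such excess for $F_2$. Hence the second integral is small when $C$ is large.

It remains to control the contribution of $\cE$, on which nothing is known about $F_2$. The mean value theorem alone would allow $\cE$ to carry a fixed proportion of the mean square of $\Phi$. In Section \ref{sectest} we rule this out by taking $\Phi$ to be a multiple of $U^2$, where $U$ has length about $\sqrt X$. We then have $|U^2|=|U\overline U|$, and when $\kappa\ge2$ the terms of $U\overline U$ of nearly maximal height have small mean square. The other terms are handled by amplification.

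The proof is completed in Section \ref{secproof}. Sections \ref{zerosets} and \ref{secartin} contain the applications.

\section{An axiomatically defined class of quotients}\label{secdef}

Let $F(s)=\sum_{n\ge1}a(n)n^{-s}$, where $a$ is multiplicative. We say that $F$ belongs to the class $\qsel$ if it satisfies the following four conditions.
\begin{enumerate}
\item[(Q1)] There are $\delta>0$ and $\kappa\ge 2$ such that $a(n)\ll n^{1/2-\delta}$,
\[
\sum_{p\le x}\frac{|a(p)|^2\log p}{p}=\kappa\log x+O(1)\quad\text{and}\quad
\sum_p\sum_{k\ge2}\frac{|a(p^k)|^2\log p^k}{p^k}<\infty.
\]
\item[(Q2)] There is an integer $N_0\ge1$ such that $\sum_{p\le x}|a(p)|^2\chi(p)\log p=o(x)$ for each non-principal Dirichlet character $\chi$ of modulus prime to $N_0$.
\item[(Q3)] For each Dirichlet character $\chi$ and each $\tau_0>0$, there is a finite non-empty set $\cZ\subset\R$ such that, for $|\tau|\le\tau_0$ and $P\ge3$,
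\[
\re\sum_{p\le P}\frac{a(p)^2\chi(p)}{p^{1+i\tau}}\le(\kappa-1)\log\frac{1}{\dist(\tau,\cZ)+1/\log P}+O_{\chi,\tau_0}(1).
\]
\item[(Q4)] The function $F$ is meromorphic on $\C$ and $F(s)=\Delta(s)\overline{F(1-\bar s)}$. There are $N\in\Q_{>0}$, $\vartheta\in\R$ and $\omega\in\C$ with $|\omega|=1$ such that
\begin{gather*}
\Delta(\tfrac12+it+z)=\Delta_0(t)\Big(\frac{Nt^2}{4\pi^2}\Big)^{-z}\Big(1+O\Big(\frac{1+|z|^2}{t}\Big)\Big),\\
\Delta_0(t)=\omega t^{i\vartheta}\Big(\frac{Nt^2}{4\pi^2e^2}\Big)^{-it},
\end{gather*}
for large $t$, $|\re(z)|\le1$ and $|z|\le t^{1/3}$. Moreover, for large $t$ there is a $t'\in[t,t+1]$ with $|F(x+it')|\le\exp(O(\log^2t))$ for $-\frac12\le x\le\frac32$.
\end{enumerate}

\begin{theorem}\label{general}
If $F\in\qsel$, there is a constant $A$ such that $F$ has at least $T/(\log T)^A$ distinct poles with ordinates in $[T,2T]$ for all sufficiently large $T$.
\end{theorem}

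Implied constants may always depend on $F$. We set
\[
\mm(x)=(\log x)^{\kappa-1}\quad\text{and}\quad h(n)=\mu^2(n)|a(n)|^2,
\]
and collect some standard consequences of (Q1). Partial summation gives
\begin{equation}\label{mertens}
\sum_{p\le x}\frac{h(p)}p=\kappa\log\log x+c_F+O\Big(\frac1{\log x}\Big).
\end{equation}
Also, $\sum_ph(p)^2p^{-2}$ converges, and there is a $B_0>1$ such that
\begin{equation}\label{chebyshev}
\sum_{x\le p\le B_0x}\frac{h(p)\log p}{p}\ge1\qquad(x\ge1).
\end{equation}
By Theorem 01 of \cite{HT88}, we have
\begin{equation}\label{ht}
\sum_{n\le x}g(n)\ll\frac{x}{\log 2x}\exp\Big(\sum_{p\le x}\frac{g(p)}p\Big)\qquad(x\ge1),
\end{equation}
uniformly for multiplicative functions $g$ with $0\le g\le|a|^2$. In particular, $\sum_{n\le x}|a(n)|^2\ll x\mm(x)$ for $x\ge2$, and the series for $F$ converges absolutely in $\re(s)>1$. By \eqref{mertens}, $\sum_nh(n)n^{-1-1/\log x}\sim e^{-\gamma\kappa}\prod_{p\le x}(1+h(p)/p)$, where $\gamma$ is Euler's constant. Karamata's Tauberian theorem therefore gives
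\begin{equation}\label{wirsing}
\sum_{n\le x}\frac{h(n)}n\sim\frac{e^{-\gamma\kappa}}{\Gamma(\kappa+1)}\prod_{p\le x}\Big(1+\frac{h(p)}p\Big).
\end{equation}

For a finite sum $Q(t)=\sum c(m/n)(m/n)^{it}$ over positive reduced fractions, put $\|Q\|^2=\sum|c(m/n)|^2$. This is the mean value of $|Q|^2$ on $\R$. The logarithms of the fractions with $mn\le X$ are $1/(2X)$-separated. Hence, if only such fractions occur, the theorem of Montgomery and Vaughan \cite{MV74} gives
\begin{equation}\label{mvt}
\int_I|Q(t)|^2\,dt\ll(|I|+X)\|Q\|^2
\end{equation}
for every interval $I$. We denote the Mellin transform of $v$ by $\tilde v(s)=\int_0^\infty v(x)x^{s-1}dx$.

\section{Quotients of automorphic $L$-functions}\label{secaut}

\begin{proposition}\label{autinq}
Let $\sigma_i\in\aut_{n_i}$ be finitely many distinct representations, and let $m_i$ be integers with $\sum m_in_i=2$. Suppose that the formal sums $\sum m_i[\sigma_i]$ and $\sum m_i[\tilde\sigma_i\otimes\psi]$ are different for every unitary id\`ele class character $\psi$. Then $F(s)=\prod_iL(s,\sigma_i)^{m_i}$ belongs to $\qsel$, with $\kappa=\sum m_i^2$.
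\end{proposition}

We first recall the facts that we need. For $\sigma\in\aut_n$, let $\alpha_1(p),\dots,\alpha_n(p)$ be its local parameters, and put $b_\sigma(p^k)=\sum_j\alpha_j(p)^k$.
\begin{enumerate}
\item[(A1)] We have $|\alpha_j(p)|\le p^{1/2-1/(n^2+1)}$ (\cite{LRS99}, \cite{MS04}).
\item[(A2)] The series $\sum_p\sum_{k\ge2}|b_\sigma(p^k)|^2p^{-kx}$ converges for $x>1-1/(n^2+1)$. This is Jiang's strong form of Hypothesis H (\cite{Jia25}, Section 1).
\item[(A3)] For unitary cuspidal $\sigma$ and $\sigma'$, the partial Rankin--Selberg $L$-function $L_S(s,\sigma\times\sigma')$ is meromorphic and has no zeros in a neighbourhood of $\re(s)\ge1$. Its only possible pole there is a simple one at $s=1+i\tau$, which occurs exactly when $\sigma'\otimes|\det|^{i\tau}\cong\tilde\sigma$ (\cite{JS81}, \cite{Sha81}).
\end{enumerate}
By (A2) and the Cauchy--Schwarz inequality, the difference
\begin{equation}\label{logrs}
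\sum_pb_\sigma(p)b_{\sigma'}(p)p^{-s}-\log L_S(s,\sigma\times\sigma')
\end{equation}
is holomorphic and bounded in some half-plane $\re(s)>1-\delta'$ with $\delta'>0$.

\begin{proof}[Proof of Proposition \ref{autinq}]
If $\kappa=1$, then $F(s)=L(s,\sigma)$ with $\sigma\in\aut_2$, and the central character of $\sigma$ violates the hypothesis. So $\kappa\ge2$. Put $b=\sum m_ib_{\sigma_i}$, so that $a(p)=b(p)$. The bound $a(n)\ll n^{1/2-\delta}$ follows from (A1).

By (A3) and \eqref{logrs}, $\sum_p|a(p)|^2(\log p)p^{-s}-\kappa/(s-1)$ is holomorphic near $s=1$. Let $\nu$ be the measure on $\R$ with mass $|a(p)|^2(\log p)/p$ at each point $\log p$, and let $\nu_0$ be $\kappa$ times Lebesgue measure on $(0,\infty)$. Take a Schwartz function $K\ge0$ of integral $1$ whose Fourier transform is supported in a small neighbourhood of $0$. Then $K*(\nu-\nu_0)$ is a Schwartz function, since its Fourier transform is smooth and compactly supported. As $\nu\ge0$, it follows that $\nu$ is bounded on intervals of length $1$. Integrating $K*(\nu-\nu_0)$ over $(-\infty,\log x]$ now gives the asymptotic formula in (Q1).

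For fixed $k\ge2$, $a(p^k)p^{-k/2}$ is a polynomial in the bounded quantities $y_j=b(p^j)p^{-j/2}$, $j\le k$. Each monomial either contains some $y_j$ with $j\ge2$, or equals $y_1^k\ll p^{-\delta}|y_1|$. Thus $\sum_p|a(p^k)|^2p^{-k}\log p$ converges, by (A2) and the formula just proved. All large $k$ are covered together by the bound for $a(n)$. This proves (Q1).

Let $N_0$ be the product of the conductors of the $\sigma_i$, and let $\chi$ be as in (Q2). Then $\chi$ is ramified at a prime where all the $\sigma_i$ are unramified. Hence $\sum_pb_{\sigma_i}(p)\overline{b_{\sigma_j}(p)}\chi(p)(\log p)p^{-s}$ is holomorphic on $\re(s)\ge1$. It is majorised termwise by $\sum_p(|b_{\sigma_i}(p)|^2+|b_{\sigma_j}(p)|^2)(\log p)p^{-s}$, whose only singularity on $\re(s)\geq 1$ is a simple pole at $1$. The Wiener--Ikehara theorem gives (Q2).

By (Q1) and \eqref{logrs}, the left hand side of (Q3) equals
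\[
\log|R(1+1/\log P+i\tau)|+O(1),\quad\text{where}\quad R(s)=\prod_{i,j}L_S(s,\sigma_i\times(\sigma_j\otimes\chi))^{m_im_j}.
\]
The order of the pole of $R$ at $1+i\tau$ is the scalar product of the integer vectors $\sum m_i[\sigma_i]$ and $\sum m_i[\tilde\sigma_i\otimes\psi]$, where $\psi=\chi^{-1}|\cdot|^{-i\tau}$. These vectors are distinct and have length $\sqrt\kappa$, so the order is at most $\kappa-1$. We obtain (Q3) by letting $\cZ$ consist of $0$ and the $\tau\in[-\tau_0,\tau_0]$ for which $1+i\tau$ is a pole.

The first part of (Q4) follows from the functional equations of \cite{GJ72} and Stirling's formula, with $N$ the product of the $m_i$-th powers of the conductors. For the second, choose $t'$ at distance $\gg1/\log t$ from the ordinates of the zeros of all the $L(s,\sigma_i)$. By Proposition 5.7 of \cite{IK04} this is possible, and $F'/F\ll\log^2t$ on the corresponding segment. Now integrate from $\frac32+it'$.
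\end{proof}

\section{A shifted convolution estimate}\label{secshift}

From now until the end of the proof of Theorem \ref{general}, we fix $F\in\qsel$.

\begin{lemma}\label{equidist}
If $\chi$ is as in (Q2), then $\sum_{m\le M}|a(m)|^2\chi(m)=o(M\mm(M))$.
\end{lemma}

\begin{proof}
Put $g=|a|^2\chi$. Writing $\log m=\sum_{p^k\|m}\log p^k$, we get
\[
\Big|\sum_{m\le M}g(m)\log m\Big|\le\sum_{n\le M}|a(n)|^2R(M/n),
\]
where
\[
R(x)=\Big|\sum_{p\le x}g(p)\log p\Big|+\sum_{p^k\le x,\ k\ge2}\big(|a(p^k)|^2+|a(p)a(p^{k-1})|^2\big)\log p^k.
\]
By (Q1), the last sum becomes a convergent series when each term is divided by $p^k$, so it is $o(x)$. Together with (Q2), this gives $R(x)=o(x)$. Now $\sum_{n\le M}|a(n)|^2/n\ll(\log M)^\kappa$, while for fixed $K$ the terms with $n>M/K$ contribute $O_K(\mm(M))$ to this sum. Hence $\sum_{m\le M}g(m)\log m=o(M(\log M)^\kappa)$. Since $\sum_{m\le M}|a(m)|^2\log(M/m)\ll M\mm(M)$, the lemma follows.
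\end{proof}

\begin{lemma}\label{shifted}
For fixed positive integers $k$ and $l$,
\[
\sum_{\substack{m,n\le M\\ km\ne ln}}\frac{|a(m)a(n)|}{(km-ln)^2}=o(M\mm(M)).
\]
\end{lemma}

\begin{proof}
Let $S_j$ be the sum of $|a(m)a(n)|$ over $m,n\le M$ with $km-ln=j$. The Cauchy--Schwarz inequality gives $S_j\ll M\mm(M)$ uniformly in $j$. So it suffices to show that $S_j=o(M\mm(M))$ for each fixed $j\ne0$.

Let $\cP$ be the set of primes $p\le P$ not dividing $jklN_0$, let $\omega(n)$ be the number of primes in $\cP$ dividing $n$, and put $\ell=\log\log P$. By \eqref{ht}, for $M\ge P$,
\[
\sum_{\substack{n\le M\\ \omega(n)\le3\ell/2}}|a(n)|^2\le\Big(\frac43\Big)^{3\ell/2}\sum_{n\le M}|a(n)|^2\Big(\frac34\Big)^{\omega(n)}\ll\Big(\frac43\Big)^{3\ell/2}e^{-\kappa\ell/4}M\mm(M).
\]
Next, $(3/2)^{\omega(n)}=\sum_{d|n}2^{-\omega(d)}$, where $d$ runs over the products of distinct primes in $\cP$. The condition $d\mid km-j$ places $m$ in a reduced class modulo $d$. By Lemma \ref{equidist}, when $M$ is large in terms of $P$,
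\[
\sum_{\substack{m\le M\\ \omega(km-j)>3\ell/2}}|a(m)|^2\ll\Big(\frac23\Big)^{3\ell/2}\sum_d\frac{2^{-\omega(d)}}{\varphi(d)}M\mm(M)\ll\Big(\frac23\Big)^{3\ell/2}e^{\ell/2}M\mm(M).
\]
As $\kappa\ge2$, both bounds are $O(e^{-\ell/20}M\mm(M))$, with constants independent of $P$. In $S_j$ we have $\omega(n)=\omega(km-j)$. Splitting the sum according to whether this number exceeds $3\ell/2$, and applying the Cauchy--Schwarz inequality, we get $S_j\ll e^{-\ell/40}M\mm(M)$ for large $M$. Since $P$ is arbitrary, we are done.
\end{proof}

\section{Separating the coefficients from their conjugates}\label{secsing}

This is the only section in which (Q3) is used.

\begin{proposition}\label{singular}
Fix periodic functions $\psi_1,\psi_2$ on $\Z$, functions $v_1,v_2\in C_c^\infty(0,\infty)$, and $B>0$. Put $a_1=a$, $a_2=\bar a$ and
\[
A_j(t)=\sum_ma_j(m)\psi_j(m)v_j(m/M)m^{-1/2+it}\qquad(j=1,2).
\]
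Then $\int_{-BM}^{BM}|A_1(t)A_2(t)|\,dt=o(M\mm(M))$ as $M\to\infty$.
\end{proposition}

Let $q$ be a common period of $\psi_1$ and $\psi_2$. After decomposing under the action of $(\Z/q\Z)^\times$, we may assume that $\psi_j(lm)=\chi_j(l)\psi_j(m)$ whenever $(l,q)=1$, where $\chi_j$ is a character modulo $q$. Put $c_j=a_j\chi_j$.

Let $\cP$ now be the set of primes $p\le P$ not dividing $q$, and put
\[
\cL=\sum_{p\in\cP}\frac{|a(p)|^2}p=\kappa\log\log P+O(1).
\]
Let $\mathbb T$ be the torus of all $z=(z_p)_{p\in\cP}$ with $|z_p|=1$, with Haar probability measure $dz$. In this section $l$ runs over the integers composed of primes in $\cP$, and $z(l)=\prod z_p^{\nu_p}$ if $l=\prod p^{\nu_p}$. For $\tau\in\R$, define a probability measure on $\mathbb T$ by
\[
d\mu_{j,\tau}=\frac{|E_j(z,\tau)|^2}{Z}\,dz,\qquad E_j(z,\tau)=\sum_l\frac{c_j(l)z(l)}{l^{1/2+i\tau}},\qquad Z=\sum_l\frac{|a(l)|^2}l.
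\]
These series converge absolutely, and $Z\ll e^{\cL}$ by (Q1). We write $\mathbf z_t=(p^{it})_{p\in\cP}$.

\begin{lemma}\label{limitmeasure}
For every continuous function $\Theta\ge0$ on $\mathbb T$,
\[
\limsup_{M\to\infty}\frac1{M\mm(M)}\int_{-BM}^{BM}\Theta(\mathbf z_t)|A_j(t)|^2\,dt\ll\int_\R\Big(\int_{\mathbb T}\Theta\,d\mu_{j,\tau}\Big)\frac{d\tau}{1+\tau^2},
\]
with a constant independent of $P$ and $\Theta$.
\end{lemma}

\begin{proof}
We drop the index from $A_j,c_j,v_j,\psi_j,E_j$ and $\mu_{j,\tau}$. Let $k$ run over the integers with no prime factor in $\cP$. Then
\[
A(t)=\sum_ka_j(k)\psi(k)k^{-1/2+it}H(\mathbf z_t,k/M),\qquad H(z,y)=\sum_l\frac{c(l)z(l)}{\sqrt l}v(ly).
\]
Fix $W\in C_c^\infty(\R)$ with $W\ge\mathbf 1_{[-B,B]}$. We claim that
\begin{multline*}
\int_\R\Theta(\mathbf z_t)|A(t)|^2W(t/M)\,dt\\
=M\Big(\int W\Big)\sum_k\frac{|a(k)\psi(k)|^2}k\int_{\mathbb T}\Theta(z)|H(z,k/M)|^2dz+o(M\mm(M))
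\end{multline*}
for all continuous $\Theta$. Both the left hand side and the main term are $O(M\mm(M)\sup|\Theta|)$, by \eqref{mvt}. So it is enough to treat $\Theta(z)=z(l_1)\overline{z(l_2)}$. Expand $|A|^2$ as a sum over $m$ and $n$. The terms with $l_1m=l_2n$ give the main term exactly. After two integrations by parts, each of the others is $O_{l_1,l_2}(|a(m)a(n)|(l_1m-l_2n)^{-2})$. The claim follows from Lemma \ref{shifted}.

The terms with $k\le P$ are negligible, since $H(z,y)\to0$ uniformly as $y\to0$. For $P\le x\ll M$, \eqref{ht} gives $\sum_{x<k\le2x}|a(k)|^2/k\ll\mm(M)e^{-\cL}$. Also,
\[
\sup_{y_0\le y\le2y_0}|H(z,y)|^2\ll\int_{y_0}^{2y_0}\big(|H|^2+|y\,\partial_yH|^2\big)\frac{dy}y.
\]
The Mellin transform of $H(z,\cdot)$ at $i\tau$ is $\tilde v(i\tau)E(z,\tau)$. Summing over dyadic ranges and using Plancherel's formula, we find that the sum over $k>P$ is
\[
\ll\mm(M)e^{-\cL}\int_\R(1+\tau^2)|\tilde v(i\tau)|^2\int_{\mathbb T}\Theta(z)|E(z,\tau)|^2\,dz\,d\tau.
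\]
The lemma follows, because $Z\ll e^{\cL}$ and $\tilde v(i\tau)$ decays rapidly.
\end{proof}

We shall distinguish the measures by means of the functions
\[
Y_\tau(z)=\re\sum_{p\in\cP}c_1(p)p^{-1/2-i\tau}z_p.
\]

\begin{lemma}\label{mgf}
Uniformly for real $\tau$, $\tau'$, for $-1\le\lambda\le1$, and in $P$,
\[
\int_{\mathbb T}e^{\lambda Y_\tau}d\mu_{j,\tau'}\ll\exp\Big(\lambda\re\sum_{p\in\cP}\frac{c_1(p)\overline{c_j(p)}}{p^{1+i(\tau-\tau')}}+\frac{\lambda^2\cL}4\Big).
\]
\end{lemma}

\begin{proof}
The $z_p$ are independent under $\mu_{j,\tau'}$. Fix $p$, and put $e_k=c_j(p^k)p^{-k(1/2+i\tau')}$, $x_p=|e_1|$ and $y_p^2=\sum_{k\ge2}|e_k|^2$. Then $x_p,y_p\ll p^{-\delta}$. The mean of $z_p^r$ is $\sum_ke_k\overline{e_{k+r}}/\sum_k|e_k|^2$. This is $\overline{e_1}+O(x_p^2+y_p^2)$ for $r=1$, and $O(y_p)$ for $r=2$. The number $w=c_1(p)p^{-1/2-i\tau}$ has modulus $x_p$. By Taylor's formula, the mean of $\exp(\lambda\re(wz_p))$ is therefore
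\[
1+\lambda\re(w\overline{e_1})+\lambda^2x_p^2/4+O\big(p^{-\delta}(x_p^2+y_p^2)\big).
\]
The error terms are summable over $p$ by (Q1). Now use $1+x\le e^x$ and multiply.
\end{proof}

\begin{proof}[Proof of Proposition \ref{singular}]
Put $\lambda=1/(\kappa-1)\le1$ and $\varepsilon=\lambda/16$, and fix $\tau_0\ge1$. Let $\cG$ be the set of integer multiples of $1/\log P$ in $[-\tau_0,\tau_0]$, and put $Y=\max_{\tau\in\cG}Y_\tau$. Choose a continuous $\Theta:\mathbb T\to[0,1]$ which equals $1$ where $Y\ge(1-\varepsilon)\cL$, and $0$ where $Y\le(1-2\varepsilon)\cL$. Let $|\tau'|\le\tau_0$.

There is a $\tau\in\cG$ with $|\tau-\tau'|\le1/\log P$. For this $\tau$ and $j=1$, the sum over $p$ in Lemma \ref{mgf} is $\cL+O(1)$, by (Q1). Hence
\[
\int(1-\Theta)\,d\mu_{1,\tau'}\le e^{\varepsilon(1-\varepsilon)\cL}\int e^{-\varepsilon Y_\tau}d\mu_{1,\tau'}\ll e^{-3\varepsilon^2\cL/4}.
\]
For $j=2$ we have $c_1\overline{c_2}=a^2\chi_1\overline{\chi_2}$. Lemma \ref{mgf} and (Q3), with $2\tau_0$ in place of $\tau_0$, give
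\begin{align*}
\int\Theta\,d\mu_{2,\tau'}&\le e^{-\lambda(1-2\varepsilon)\cL}\sum_{\tau\in\cG}\int e^{\lambda Y_\tau}d\mu_{2,\tau'}\\
&\ll_{\tau_0}e^{(-\lambda(1-2\varepsilon)+\lambda^2/4)\cL}\sum_{\tau\in\cG}\frac1{\dist(\tau-\tau',\cZ)+1/\log P}\\
&\ll_{\tau_0}(\log P)^{1-\lambda\kappa(1-2\varepsilon)+\lambda^2\kappa/4}\log\log P.
\end{align*}
Since $\lambda\kappa=1+\lambda\le2$, the last exponent is at most $-\lambda+4\varepsilon+\lambda/2=-\lambda/4$.

Thus both integrals tend to $0$ as $P\to\infty$, uniformly for $|\tau'|\le\tau_0$. Choose $P$ so that both are at most $1/\tau_0$. By Lemma \ref{limitmeasure}, the integrals of $(1-\Theta(\mathbf z_t))|A_1|^2$ and $\Theta(\mathbf z_t)|A_2|^2$ over $[-BM,BM]$ are $O(M\mm(M)/\tau_0)$ for large $M$. The integrals of $|A_1|^2$ and $|A_2|^2$ are $O(M\mm(M))$ by \eqref{mvt}. Writing $1=(1-\Theta)+\Theta$ and applying the Cauchy--Schwarz inequality, we obtain $\int|A_1A_2|\ll\tau_0^{-1/2}M\mm(M)$ for large $M$. As $\tau_0$ is arbitrary, the proposition follows.
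\end{proof}

\section{Cancellation in the nonlinear twists of $F(s)$}\label{seccancel}

\begin{lemma}\label{bilinear}
Fix $\alpha\in\Q$, a real number $\beta\ne0$, and $V\in C_c^\infty((0,\infty)^2)$. Then
\[
\sum_{m,m'}\overline{a(m)}a(m')V\Big(\frac mM,\frac{m'}M\Big)e\big(\alpha(m+m')+\beta\sqrt{mm'}\big)=o(M^{3/2}\mm(M)).
\]
\end{lemma}

\begin{proof}
Suppose first that $V(\xi,\xi')=v_2(\xi)v_1(\xi')$. Choose $v_0\in C_c^\infty(0,\infty)$ with $v_0(\xi\xi')=1$ on the support of $V$. By Mellin inversion, $v_0(x)e(\beta M\sqrt x)=\int_\R k(t)x^{it}dt$, where
\[
k(t)=\frac1{2\pi}\int_\R v_0(e^y)\exp\big(2\pi i\beta Me^{y/2}-ity\big)\,dy.
\]
The second derivative test gives $k(t)\ll M^{-1/2}$. Integration by parts gives $k(t)\ll t^{-4}$ for $|t|\ge BM$, if $B$ is large enough. Take $x=mm'/M^2$, and define $A_1$ and $A_2$ as in Proposition \ref{singular}, with $\psi_1(m)=\psi_2(m)=e(\alpha m)$. Our sum is then
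\[
\ll M^{1/2}\int_{-BM}^{BM}|A_1(t)A_2(t)|\,dt+M^{-1}\mm(M)=o(M^{3/2}\mm(M)).
\]

A general $V$ is an absolutely convergent integral over $(\tau,\tau')\in\R^2$ of multiples of $v(\xi)\xi^{i\tau}v(\xi')\xi'^{\,i\tau'}$, for a fixed $v\in C_c^\infty(0,\infty)$. For these products the bound above is $O(M^{3/2}\mm(M))$ uniformly in $\tau$ and $\tau'$, by \eqref{mvt}. The lemma follows by dominated convergence.
\end{proof}

The point of the next proposition is that its bound is uniform in $\lambda$. Here and in Section \ref{secproof}, we use integration by parts and stationary phase in the form of Theorems 7.7.1 and 7.7.5 of \cite{Hor90}.

\begin{proposition}\label{cancellation}
Fix $V\in C_c^\infty((0,\infty)^2)$ and $\lambda\ge1$, and put $M=\lambda X$. Then
\[
\limsup_{X\to\infty}\frac1{XM\mm(X)}\sum_n\Big|\sum_m\overline{a(m)}V\Big(\frac mM,\frac nX\Big)e\big(2\sqrt{mn/N}\big)\Big|^2\ll_V1,
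\]
with a constant independent of $\lambda$.
\end{proposition}

\begin{proof}
Expand the square and apply Poisson summation in $n$. The sum becomes $\sum_{m,m'}\overline{a(m)}a(m')\sum_{r\in\Z}I_r$, where
\[
I_r=X\int_0^\infty V(\xi,\nu)\overline{V(\xi',\nu)}\,e\big(X(2D\sqrt\nu-r\nu)\big)\,d\nu,
\]
with $\xi=m/M$, $\xi'=m'/M$ and $D=\sqrt{\lambda/N}\,(\sqrt\xi-\sqrt{\xi'})$.

The terms with $r=0$ and $m=m'$ contribute $O_V(XM\mm(M))$. We show that the rest contribute $o(X^2\mm(X))$, and we allow constants to depend on $\lambda$ from now on.

If $r=0$ and $m\ne m'$, then $X|D|\asymp|m-m'|$, so $I_0\ll X(m-m')^{-2}$ and Lemma \ref{shifted} applies. If $|r|$ exceeds a suitable constant, then $I_r\ll X^{-1}r^{-2}$, and these terms contribute $O(X\mm(X))$.

For each of the finitely many remaining $r\ne0$, the phase has a stationary point only when $D/r>0$. That point is $\nu_0=(D/r)^2$, and the second derivative of $2D\sqrt\nu-r\nu$ there is $-r/(2\nu_0)$. Hence
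\[
I_r=X^{1/2}V_r(\xi,\xi')\,e\Big(\frac{m+m'-2\sqrt{mm'}}{Nr}\Big)+O(X^{-1/2}),
\]
where $V_r=e(-\sgn(r)/8)(2\nu_0/|r|)^{1/2}V(\xi,\nu_0)\overline{V(\xi',\nu_0)}$ if $D/r>0$, and $V_r=0$ otherwise. The function $V_r$ vanishes near $D=0$, so it lies in $C_c^\infty((0,\infty)^2)$, and it does not depend on $X$. The error term contributes $O(X^{3/2}\mm(X))$. Since $N$ is rational, the main term contributes $o(X^2\mm(X))$ by Lemma \ref{bilinear}.
\end{proof}

\section{A Dirichlet polynomial that does not concentrate}\label{sectest}

Only (Q1) is used in this section.

\begin{proposition}\label{testpoly}
There is a $B>1$, depending only on $F$, with the following property. For every $\varepsilon>0$ there are $K,A>0$ such that, for all large $X$, some polynomial
\[
\Phi(t)=\sum_{X/B\le n\le BX}\phi(n)n^{-1/2-it}
\]
satisfies
\begin{enumerate}
\item[(a)] $\sum_na(n)\overline{\phi(n)}/n=\mm(X)$,
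\item[(b)] $\|\Phi\|^2\le K\mm(X)$, and
\item[(c)] $\int_\cE|\Phi(t)|^2dt\le\varepsilon T\mm(X)$ whenever $T\ge X$ and $\cE\subset[T,2T]$ has measure at most $T(\log X)^{-A}$.
\end{enumerate}
\end{proposition}

Fix an integer $j_0$ with $(2/3)^{j_0}\le10^{-6}/(\kappa+1)$. Let $J$ be a large integer, to be chosen in terms of $\varepsilon$, and let $X$ be large in terms of $J$. Implied constants in this section do not depend on $J$ unless this is indicated. Put
\[
L=\log X,\qquad z_j=X^{(2/3)^j/11},\qquad Y=z_J,\qquad y=z_{J+j_0}=X^\eta.
\]
Thus $\eta\asymp(2/3)^J$ and $\log Y\asymp\log y=\eta L$. For $i\ge0$, let $I_i=(e^{\eta(i-1)},e^{\eta i}]$.

\subsection{Dense integers}
We call $q=p_1\cdots p_k$, with primes $y<p_1<\dots<p_k$, {\it dense} if the $p_l$ lie in distinct intervals $I_i$ and
\begin{equation}\label{densedef}
p_l\le(p_1\cdots p_{l-1})^2\quad\text{whenever } p_l>Y.
\end{equation}

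\begin{lemma}\label{denselemma}
For $\sqrt X/y\le x\le\sqrt X$,
\[
\sum_{\substack{x\le q\le B_0x\\ q\ \mathrm{dense}}}\frac{h(q)}q\gg\frac{\eta^{0.235-\kappa}}L.
\]
\end{lemma}

\begin{proof}
Let $J_1$ be the least integer with $(3/2)^{J_1}\ge J$. Select the primes $p\le z_{J_1}$ independently, each with probability $h(p)/(p+h(p))$. Let $r'$ be the product of the selected primes up to $y$, let $r_j$ be the product of those in $(y,z_j]$, and put $r=r_{J_1}$.

Let $J_1\le j\le J$. The mean of $\log r'$ is at most $(\kappa+1)\log y$. By the choice of $j_0$, the probability that $r'>z_j^{0.001}$ is at most $0.001$. By \eqref{mertens} and \eqref{wirsing}, the probability that $r'r_j\le z_j^{0.751}$ is
\[
\prod_{p\le z_j}\Big(1+\frac{h(p)}p\Big)^{-1}\sum_{n\le z_j^{0.751}}\frac{h(n)}n=\frac{(0.751e^{-\gamma})^\kappa}{\Gamma(\kappa+1)}+o(1)<0.089,
\]
since $\kappa\ge2$. So the event $r_j\ge z_j^{3/4}$ has probability at least $0.91$. These events are increasing in the set of selected primes. By Harris's inequality \cite{Har60} they are positively correlated, so all of them occur with probability at least $0.91^J$.

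By (Q1), the mean of $r^{1/\log z_{J_1}}$ is $O(1)$. Since $z_0\ge z_{J_1}^J$, the probability that $r>z_0$ is $O(e^{-J})$. Let $\mathcal R$ be the set of values $r\le z_0$ with $r_j\ge z_j^{3/4}$ for all $J_1\le j\le J$. We conclude that
\[
\sum_{r\in\mathcal R}\frac{h(r)}r\gg0.91^J\prod_{y<p\le z_{J_1}}\Big(1+\frac{h(p)}p\Big)\gg0.91^J(J\eta)^{-\kappa}.
\]

Now form $q'$ by multiplying $r\in\mathcal R$ by one prime from each of the intervals $(z_j,z_{j-1}]$, $1\le j\le J_1$. For $0\le j\le J$, the product of the prime factors of $q'$ up to $z_j$ is at least $z_j^{3/4}$. For $j<J_1$ this follows by descending induction, because $z_{j+1}^{7/4}\ge z_j^{3/4}$. As $z_{j-1}=(z_j^{3/4})^2$, the integer $q'$ satisfies \eqref{densedef}. Summing geometric series, we also have $z_0^{1.9}\le q'\le z_0^4$.

Each interval contributes a factor $\kappa\log(3/2)+o(1)>2/3$ to the total weight $\sum h(q')/q'$. This weight is therefore $\gg0.91^JJ^{-\kappa-1}\eta^{-\kappa}$. The sum of $h(p)/p$ over the primes $p>y$ in a single $I_i$ is $O_J(1/L)$. So the $q'$ with two prime factors in the same $I_i$ have total weight $O_J(1/L)$, and we discard them.

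Finally, put $q=q'p$ with $x/q'\le p\le B_0x/q'$. Since $z_0^{5.4}\le x\le z_0^{5.5}$, we have $z_0^{1.4}\le p\le B_0z_0^{3.6}\le q'^2$, so $q$ is dense. By \eqref{chebyshev}, the sum of $h(p)/p$ over these $p$ is $\gg1/L$. Distinct choices give distinct $q$. The lemma follows, because $\log(1/0.91)/\log(3/2)<0.233$.
\end{proof}

\subsection{The construction and the main term}
For $x\ge2$, put $\ell(x)=\max\{0,\log(\log y/\log x)\}$. Define multiplicative functions $\theta$ and $u$, supported on the squarefree integers, by
\[
\theta(p)=\frac12+\frac1{2(1+\ell(p))},\qquad u(n)=\theta(n)a(n).
\]
Thus $\theta(p)\le1$, with equality for $p\ge y$. Set
\[
\Omega=(\log\log y)^{\kappa/2},\qquad S=\Omega\,\eta^{-\kappa/2}L^{\kappa/2-1}.
\]
As $\theta(p)$ is monotone and bounded, partial summation and \eqref{mertens} give
\begin{equation}\label{thetasum}
\exp\Big(\sum_{p\le y}\frac{h(p)\theta(p)}p\Big)\asymp\Omega(\eta L)^{\kappa/2},\qquad\exp\Big(\sum_{p\le X}\frac{h(p)\theta(p)}p\Big)\asymp LS.
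\end{equation}

Let $p_0=\exp(J^2)$, and let $\cN$ be the set of squarefree integers $d_0\le y$ with no prime factor up to $p_0$. Define
\[
D_i(t)=\sum_{d_0\in\cN\cap I_i}u(d_0)d_0^{-1/2-it},\qquad P_i(t)=\sum_{p\in I_i,\ p>y}u(p)p^{-1/2-it}.
\]
Call $(i_0;i_1,\dots,i_k)$ {\it admissible} if there are $d_0\in\cN\cap I_{i_0}$ and a dense integer $q=p_1\cdots p_k$ with $p_l\in I_{i_l}$ and $\sqrt X\le d_0q\le B_0\sqrt X$. In that case $i_1<\dots<i_k$ and $(k+1)\eta\le1$. Put
\begin{equation}\label{udef}
U(t)=\sum_{\text{admissible}}D_{i_0}(t)P_{i_1}(t)\cdots P_{i_k}(t)=\sum_{d\in\cD}u(d)d^{-1/2-it}.
\end{equation}
Each integer arises at most once when we expand the products. So $\cD$ is a set of squarefree integers in $[\sqrt X/3,3B_0\sqrt X]$, and it contains all the products $d_0q$ just described. We take $B=9B_0^2$.

\begin{lemma}\label{mainterm}
The sum $\cM=\sum_{d,d'\in\cD}a(dd')\overline{u(d)u(d')}/(dd')$ satisfies $|\cM|\gg\eta^{0.48}S^2$.
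\end{lemma}

\begin{proof}
Select the primes in $(p_0,y^{1/(4\kappa)}]$ independently, with probabilities $h(p)\theta(p)/(p+h(p)\theta(p))$. The logarithm of their product has mean at most $\frac14\log y+O(1)$, so the product is at most $y$ with probability at least $1/2$. By \eqref{thetasum} and \eqref{mertens},
\[
\sum_{d_0\in\cN}\frac{h(d_0)\theta(d_0)}{d_0}\gg J^{-2\kappa}\Omega(\eta L)^{\kappa/2}.
\]
Lemma \ref{denselemma}, with $x=\sqrt X/d_0$, now gives
\[
S_1:=\sum_{d\in\cD}\frac{a(d)\overline{u(d)}}d=\sum_{d\in\cD}\frac{h(d)\theta(d)}d\gg J^{-2\kappa}\eta^{0.235}S\gg\eta^{0.24}S.
\]

Only pairs with $g=(d,d')>p_0$ contribute to $\cM-S_1^2$. Write $d=gn$ and $d'=gn'$. The integers $g$, $n$ and $n'$ are pairwise coprime, and $a(g^2)-a(g)^2\ll g^{1-2\delta}$. Hence
\[
\cM-S_1^2\ll\sum_{g>p_0}\frac{h(g)}{g^{1+2\delta}}\Big(\sum_{n:\,gn\in\cD}\frac{h(n)\theta(n)}n\Big)^2.
\]
By \eqref{ht} and \eqref{thetasum}, the inner sum is $O(S)$ if $g\le X^{1/4}$, and it is always $O(LS)$. So $\cM-S_1^2\ll(p_0^{-\delta}+L^2X^{-\delta/4})S^2$, which is negligible for large $J$ and $X$.
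\end{proof}

\subsection{Two mean squares}
With $d=gn$ and $d'=gn'$ as above,
\[
|U(t)|^2=\sum_{(n,n')=1}\frac{u(n)\overline{u(n')}}{\sqrt{nn'}}\Big(\frac{n'}n\Big)^{it}\sum_{g:\ gn,\,gn'\in\cD}\frac{|u(g)|^2}g=Q_1(t)+Q_2(t),
\]
where $Q_1$ contains the terms with $g\le Y$ and $Q_2$ those with $g>Y$.

\begin{lemma}\label{meansquares}
We have $\|Q_1\|^2\ll\eta^{\kappa-1}S^4/\mm(X)$ and $\|U^2\|^2\ll_JS^4/\mm(X)$.
\end{lemma}

\begin{proof}
For $x\ge2$ put $G(x)=(\log x)^{-1}\exp(\sum_{p\le x}|u(p)|^2/p)$, and for $x<2$ put $G(x)=G(2)$. By \eqref{ht}, the sum of $|u(n)|^2/n$ over $n\asymp x$ is $O(G(x))$. Since
\[
\theta(p)^2=\frac14+\frac1{2(1+\ell(p))}+\frac1{4(1+\ell(p))^2},
\]
partial summation gives
\[
G(x)\asymp\begin{cases}\Omega(\log x)^{\kappa/4-1}(1+\ell(x))^{-\kappa/2}&\text{if }2\le x\le y,\\
\Omega(\log y)^{-3\kappa/4}(\log x)^{\kappa-1}&\text{if }x\ge y.\end{cases}
\]
In the rest of the proof, sums over $x$ are over powers of $2$. We have $\kappa\ge2$ and $\sum_{2\le x\le y}(\log x)^{-1}(1+\ell(x))^{-2}\ll1$. Therefore
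\begin{equation}\label{gsums}
\sum_{x\le Y}G(x)^2\ll\Omega^2(\eta L)^{\kappa/2-1}\quad\text{and}\quad\sum_{x\le X}G(x)^2\ll_J\Omega^2L^{\kappa/2-1}.
\end{equation}
Moreover,
\begin{equation}\label{glarge}
G(x)^2\ll\Omega^2\eta^{-3\kappa/2}L^{\kappa/2-2}\qquad(X^{1/5}\le x\le X).
\end{equation}

For each pair $(n,n')$ occurring in $Q_1$, there is a power of two $x\le Y$ such that $n,n'\asymp\sqrt X/x$ and every corresponding $g$ is $\asymp x$. Hence
\[
\|Q_1\|^2\ll\sum_{x\le Y}G(x)^2G(\sqrt X/x)^2\ll\Omega^4\eta^{-\kappa-1}L^{\kappa-3}=\eta^{\kappa-1}S^4/\mm(X).
\]
Since $|U^2|=|U|^2$, we have $\|U^2\|=\|Q_1+Q_2\|$. So $\|U^2\|^2$ is bounded by the same sum extended over $x\ll\sqrt X$. One of $x$ and $\sqrt X/x$ is at least $X^{1/4}$, and the second assertion follows from \eqref{gsums} and \eqref{glarge}.
\end{proof}

\subsection{Integrals over small sets}

\begin{lemma}\label{smallsets}
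There is an $A=A(J)$ such that, if $T\ge X$ and $\cE\subset[T,2T]$ has measure at most $TL^{-A}$, then
\[
\int_\cE|U(t)|^4dt\ll T\|Q_1\|^2+O_J(TL^{-2}).
\]
\end{lemma}

\begin{proof}
Suppose that each of $R_1,\dots,R_k$ has the form $\sum_{n\le X}c(n)n^{-1/2-it}$ with $|c(n)|^2\le h(n)$. Then
\begin{equation}\label{moments}
\|R_1\cdots R_k\|^2\le\prod_{p\le X}\sum_{j=0}^k\binom kj^2\frac{h(p)^j}{p^j}\le\exp\Big(k^2\sum_{p\le X}\frac{h(p)}p\Big)\ll_kL^{\kappa k^2}.
\end{equation}
We call {\it short} the non-zero polynomials $D_i$, and the $P_i$ with $e^{\eta i}\le2Y$. There are $O(L)$ of them. Let $\Lambda\ge1$ be a parameter, and let $\cE_1$ be the set of $t\in[T,2T]$ at which some short polynomial exceeds $\Lambda$ in modulus.

On $\cE_1$ we use $|U|^4\le2|Q_1|^2+2|Q_2|^2$. By \eqref{mvt}, the integral of $|Q_1|^2$ is $O(T\|Q_1\|^2)$. If $R$ is short, the fractions occurring in $RQ_2$ are of the form $n'/(nl)$ with $nn'\ll X/Y^2$ and $l\le2Y$. So \eqref{mvt} applies to $RQ_2$ as well. Let $R^+$ and $U^+$ be obtained from $R$ and $U$ by taking absolute values of the coefficients. Then
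\[
\|RQ_2\|^2\le\big\|R^+|U^+|^2\big\|^2=\|R^+(U^+)^2\|^2\ll L^{9\kappa},
\]
by \eqref{moments}. Consequently,
\begin{equation}\label{eone}
\int_{\cE_1}|Q_2|^2dt\le\Lambda^{-2}\sum_{R\ \mathrm{short}}\int_T^{2T}|RQ_2|^2dt\ll TL^{9\kappa+1}\Lambda^{-2}.
\end{equation}

Now let $t\in\cE\setminus\cE_1$. Consider one term $\Pi=R_0R_1\cdots R_k$ of \eqref{udef}, where $R_0=D_{i_0}$ and $R_l=P_{i_l}$. If $|R_l(t)|\le\Lambda^{4^l}$ for every $l$, then $|\Pi(t)|^4\le\Lambda^{4^{k+2}}$. Otherwise, let $l$ be the first index at which this fails. Then $R_l$ is not short, and
\[
|\Pi(t)|^4\le\Lambda^{4(4^l-1)/3-2\cdot4^l}|\Pi_l(t)|^2\le\Lambda^{-1}|\Pi_l(t)|^2,\qquad\Pi_l=R_l\prod_{j\ge l}R_j^2.
\]
Let $q=p_1\cdots p_k$ be a dense integer that makes the tuple admissible. Since $R_l$ is not short, we have $l\ge1$ and $p_l>Y$. By \eqref{densedef}, the length of $\Pi_l$ is at most
\[
e^{\eta(2k+1)}p_l(p_l\cdots p_k)^2\le e^2q^2\ll X.
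\]
By \eqref{mvt} and \eqref{moments}, $\int_T^{2T}|\Pi_l|^2dt\ll_JTL^{\kappa(2k+1)^2}$. There are $O_J(L^{1/\eta})$ admissible tuples, each with $k<1/\eta$. By H\"older's inequality, there is a $K_1=K_1(J)\ge9\kappa+1$ such that
\begin{equation}\label{etwo}
\int_{\cE\setminus\cE_1}|U|^4dt\ll_JL^{K_1}\big(T\Lambda^{-1}+|\cE|\Lambda^{K_1}\big).
\end{equation}
Take $\Lambda=L^{K_1+2}$ and $A=(K_1+1)(K_1+2)$ in \eqref{eone} and \eqref{etwo}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{testpoly}]
Put $\Phi=\mm(X)U^2/\overline{\cM}$. Then (a) holds by the definition of $\cM$, and (b) follows from Lemmas \ref{mainterm} and \ref{meansquares}, with $K=K(J)$. Since $S^4/\mm(X)\ge L^{\kappa-3}\ge L^{-1}$, these two lemmas and Lemma \ref{smallsets} give, for large $X$,
\[
\int_\cE|\Phi|^2dt\ll\frac{\mm(X)^2}{\eta^{0.96}S^4}\cdot T\,\frac{\eta^{\kappa-1}S^4}{\mm(X)}\le\eta^{0.04}\,T\mm(X).
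\]
The implied constant is independent of $J$, so (c) holds once $J$ is large enough.
\end{proof}

\section{The proofs of Theorems \ref{general} and \ref{mainthm}}\label{secproof}

Let $B$ be as in Proposition \ref{testpoly}. Fix $w\in C_c^\infty(0,\infty)$ with $w=1$ on $[1/B,B]$ and $\tilde w(z)\ll\exp(-|z|^{1/2})$ for $|\re(z)|\le1$. Any cut-off function in the Gevrey class of order $3/2$ has this decay. For a constant $C\ge1$, put $X=T/C$ and $M=CT$, and define
\begin{align*}
f(t)&=\sum_na(n)n^{-1/2-it}w(n/X),\\
f^*(t)&=\Delta_0(t)\sum_m\overline{a(m)}m^{-1/2+it}w\Big(\frac{Nt^2}{4\pi^2mX}\Big).
\end{align*}
For $T\le t\le2T$, only $m\asymp M$ occur in $f^*$. Put $H=(\log T)^6$.

\begin{lemma}\label{afe}
If $T\le t\le2T$ and $F$ has no pole with ordinate in $[t-H-1,t+H+1]$, then $f(t)=f^*(t)+O_C(T^{-1/4})$.
\end{lemma}

\begin{proof}
By Mellin inversion,
\[
f(t)=\frac1{2\pi i}\int_{(3/4)}F(\tfrac12+it+z)X^z\tilde w(z)\,dz.
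\]
Truncate the integral at heights $\pm H_\pm$, where $H_\pm\in[H,H+1]$ are chosen so that the last bound of (Q4) holds at the ordinates $t\pm H_\pm$. Move the remaining segment to $\re(z)=-3/4$. No pole is crossed. The tails and the horizontal sides contribute at most $\exp(O(\log^2T)-\log^3T)$.

On the new segment we apply the functional equation. The dual series converges absolutely there, and the error term in (Q4) contributes $O(T^{-1}(T^2/X)^{3/4})$. In the main term we extend the integral to the whole line, with a negligible error. Integrating term by term gives $f^*(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Fix $W\in C_c^\infty(1,2)$ with $W\ge0$ and $\int W=1$. Let $\varepsilon>0$, and let $K$, $A$ and $\Phi$ be given by Proposition \ref{testpoly}. Write $\mm=\mm(X)$, and note that $\mm(M)\sim\mm$. In what follows, $T$ is large in terms of $\varepsilon$ and $C$, and the implied constants do not depend on $\varepsilon$ or $C$. Put
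\[
I=\frac1T\int f(t)\overline{\Phi(t)}W(t/T)\,dt,\qquad I^*=\frac1T\int f^*(t)\overline{\Phi(t)}W(t/T)\,dt.
\]

We first evaluate $I$. The diagonal terms give $\mm$, by (a). For distinct $n,n'\asymp X$ we have $T|\log(n/n')|\gg C|n-n'|$. After two integrations by parts, the other terms therefore give $O(C^{-2}\|f\|\,\|\Phi\|)$. By (b),
\begin{equation}\label{first}
I=\mm+O(C^{-2}K^{1/2}\mm).
\end{equation}

Next, $I^*=T^{-1}\sum_n\overline{\phi(n)}n^{-1/2}b(n)$, where $b(n)=\int f^*(t)n^{it}W(t/T)\,dt$. Put $t_0=2\pi\sqrt{mn/N}$, which is $\asymp T$ for the relevant $m$ and $n$. Then
\[
\Delta_0(t)(mn)^{it}=\omega t^{i\vartheta}\exp\big(2it\log(et_0/t)\big).
\]
The phase is stationary only at $t=t_0$, where its value is $2t_0$ and its second derivative is $-2/t_0$. For $X/B\le n\le BX$, stationary phase gives
\[
b(n)=\omega'\Big(\frac TM\Big)^{1/2}\sum_m\overline{a(m)}V\Big(\frac mM,\frac nX\Big)e\big(2\sqrt{mn/N}\big)+O\big((C\mm)^{1/2}\big).
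\]
Here $\omega'=\omega e(-1/8)T^{i\vartheta}$ and
\[
V(\xi,\nu)=(\pi\tau/\xi)^{1/2}\tau^{i\vartheta}W(\tau)w(\nu),\qquad\tau=2\pi\sqrt{\xi\nu/N}.
\]
The function $V$ lies in $C_c^\infty((0,\infty)^2)$ and does not depend on $C$. Proposition \ref{cancellation}, with $\lambda=C^2$, shows that the sum of $|b(n)|^2$ over these $n$ is $O(TX\mm)=O(T^2\mm/C)$. By (b) and the Cauchy--Schwarz inequality,
\begin{equation}\label{second}
I^*\ll(K/C)^{1/2}\mm.
\end{equation}

We also need the bound
\begin{equation}\label{dualmean}
\int\big(|f(t)|^2+|f^*(t)|^2\big)W(t/T)\,dt\ll T\mm.
\end{equation}
For $f$ this follows from \eqref{mvt}. For $f^*$, expand the square and note that $|\Delta_0|=1$. The diagonal contributes $O(T\mm)$. Integration by parts bounds each of the other terms by $O_C(|a(m)a(m')|(m-m')^{-2})$, and their sum is $o(T\mm)$ by Lemma \ref{shifted}.

Suppose now that $F$ has fewer than $T(\log T)^{-A-7}$ distinct poles with ordinates in $[T,2T]$. Let $\cE$ be the set of $t$ in the support of $W(t/T)$ that lie within $H+1$ of the ordinate of a pole. Then $|\cE|\le T(\log X)^{-A}$. We use (c) and \eqref{dualmean} on $\cE$, and Lemma \ref{afe}, (b) and \eqref{mvt} outside $\cE$. This gives $I-I^*\ll\varepsilon^{1/2}\mm$. Combining this with \eqref{first} and \eqref{second}, we obtain
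\[
1\ll\varepsilon^{1/2}+(K/C)^{1/2}.
\]
Choose $\varepsilon$ small, which fixes $K$ and $A$, and then choose $C$ large. The last inequality is then false. Hence, for every sufficiently large $T$, there are at least $T(\log T)^{-A-7}$ poles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $\rho_1,\dots,\rho_k$ be the cuspidal constituents of $\rho$, with multiplicity. Their degrees are less than $n$. So the formal sum $[\pi]-\sum[\rho_j]$ equals $[\tilde\pi\otimes\psi]-\sum[\tilde\rho_j\otimes\psi]$ only if $\pi\cong\tilde\pi\otimes\psi$ and $\rho\cong\tilde\rho\otimes\psi$. By Proposition \ref{autinq}, $F_2\in\qsel$, and Theorem \ref{general} applies. The poles of $F_2$ of large ordinate are zeros of $L(s,\rho)$. By (A3) with $\sigma'=1$ and the functional equation, they lie in $0<\re(s)<1$.
\end{proof}

\section{Applications to the zero sets of $L$-functions}\label{zerosets}

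\begin{proof}[Proof of Corollary \ref{glthree}]
Suppose that $\pi\cong\tilde\pi\otimes\psi$, and let $\omega_\pi$ be the central character of $\pi$. Then $\psi^3=\omega_\pi^2$, so $\psi=\nu^2$ with $\nu=\omega_\pi\psi^{-1}$, and $\pi\otimes\nu^{-1}$ is self-dual. Every self-dual element of $\aut_3$ is a twist of a symmetric square lift \cite{Ram14}, contrary to the hypothesis. So the pair $(\pi,1)$ is not polarised, and Theorem \ref{mainthm} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{twists}]
For $\sigma\in\iso_m$ with $m\ge1$, let $\Psi(\sigma)$ be the set of $\psi$ with $\sigma\cong\tilde\sigma\otimes\psi$. The quotient $\nu$ of two elements of $\Psi(\sigma)$ satisfies $\sigma\otimes\nu\cong\sigma$. So $\nu^m=1$, and $\nu$ is unramified wherever $\sigma$ is. In particular, $\Psi(\sigma)$ is finite. The pair $(\pi,\rho\otimes\chi)$ is polarised only if $\chi^2\in\Psi(\pi)\Psi(\rho)^{-1}$, which proves (2). Any two elements of this set differ by a character of finite order. Hence it contains $|\cdot|^{2i\tau}$ for at most one $\tau$, which proves (1).
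\end{proof}

\begin{example}
Let $\pi$ be the symmetric square lift of a cuspidal Hecke eigenform for ${\rm SL}_2(\Z)$, holomorphic or Maass. Then $\Psi(\pi)=\{1\}$. So Theorem \ref{mainthm} applies to $L(s,\pi)/L(s,\chi)$ for every primitive Dirichlet character $\chi$ of order at least $3$, and to $L(s,\pi)/\zeta(s+i\tau)$ for every real $\tau\ne0$.
\end{example}

\section{Quotients of Artin $L$-functions}\label{secartin}

The axioms of Section \ref{secdef} can be checked without knowing automorphy.

\begin{corollary}\label{artin}
Let $\pi$ be an irreducible Artin representation over $\Q$ of dimension $n\ge3$, and let $\rho$ be an Artin representation of dimension $n-2$. Suppose that no character $\psi$ of ${\rm Gal}(\overline\Q/\Q)$ satisfies both $\pi\cong\tilde\pi\otimes\psi$ and $\rho\cong\tilde\rho\otimes\psi$. Then the conclusion of Theorem \ref{mainthm} holds for $L(s,\pi)/L(s,\rho)$.
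\end{corollary}

\begin{proof}
We follow the proof of Proposition \ref{autinq}, with irreducible Artin representations in place of the $\sigma_i$ and tensor products in place of Rankin--Selberg convolutions. The local parameters have modulus at most $1$, so (A1) and (A2) hold. An Artin $L$-function is holomorphic and non-zero on $\re(s)\ge1$, apart from a pole at $s=1$ whose order is the multiplicity of the trivial representation. This gives (A3). The functional equation has the required form. By Brauer's theorem, the quotient is a product of integral powers of Hecke $L$-functions. This gives the last bound in (Q4), and it also places the poles of large ordinate in the critical strip. The corollary now follows from Theorem \ref{general}.
\end{proof}

For instance, the corollary applies to $L(s,\pi)/\zeta(s)$ when $\pi$ is irreducible of dimension $3$ with image ${\rm PSL}_2(\mathbb F_7)$. Such a $\pi$ is not self-dual, and its image has no non-trivial one-dimensional characters. Quotients of three-dimensional Artin $L$-functions by $\zeta(s)$ were studied qualitatively in \cite{HO22} and \cite{Rag24}.

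\begin{thebibliography}{LRS99}

\bibitem[Ban26]{Ban26} W.~D. Banks, \emph{Linear independence of Dirichlet $L$-functions at the zeros of an automorphic $L$-function on ${\rm GL}(n)$}, arXiv:2612.25738.

\bibitem[Boo15]{Boo15} A.~R. Booker, \emph{$L$-functions as distributions}, Math. Ann. \textbf{363} (2015), 423--454.

\bibitem[BP98]{BP98} E.~Bombieri and A.~Perelli, \emph{Distinct zeros of $L$-functions}, Acta Arith. \textbf{83} (1998), 271--281.

\bibitem[GJ72]{GJ72} R.~Godement and H.~Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, Springer, 1972.

\bibitem[Har20]{Har20} A.~J. Harper, \emph{Moments of random multiplicative functions, I}, Forum Math. Pi \textbf{8} (2020), e1.

\bibitem[Har60]{Har60} T.~E. Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.

\bibitem[HO22]{HO22} L.~Hochfilzer and T.~Oliver, \emph{Ratios of Artin $L$-functions}, J. Number Theory \textbf{236} (2022), 1--40.

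\bibitem[Hol09]{Hol09} R.~Holowinsky, \emph{A sieve method for shifted convolution sums}, Duke Math. J. \textbf{146} (2009), 401--448.

\bibitem[H\"or90]{Hor90} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

\bibitem[HT88]{HT88} R.~R. Hall and G.~Tenenbaum, \emph{Divisors}, Cambridge University Press, 1988.

\bibitem[IK04]{IK04} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

\bibitem[Jia25]{Jia25} Y.~Jiang, \emph{On Hypothesis H of Rudnick and Sarnak}, arXiv:2507.20653.

\bibitem[JS81]{JS81} H.~Jacquet and J.~A. Shalika, \emph{On Euler products and the classification of automorphic representations I, II}, Amer. J. Math. \textbf{103} (1981), 499--558 and 777--815.

\bibitem[Kak48]{Kak48} S.~Kakutani, \emph{On equivalence of infinite product measures}, Ann. of Math. \textbf{49} (1948), 214--224.

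\bibitem[KP11]{KP11} J.~Kaczorowski and A.~Perelli, \emph{On the structure of the Selberg class, VII: $1<d<2$}, Ann. of Math. \textbf{173} (2011), 1397--1441.

\bibitem[LRS99]{LRS99} W.~Luo, Z.~Rudnick and P.~Sarnak, \emph{On the generalized Ramanujan conjecture for ${\rm GL}(n)$}, Proc. Sympos. Pure Math. \textbf{66}, Part 2 (1999), 301--310.

\bibitem[MR16]{MR16} K.~Matom\"aki and M.~Radziwi\l\l, \emph{Multiplicative functions in short intervals}, Ann. of Math. \textbf{183} (2016), 1015--1056.

\bibitem[MS04]{MS04} W.~M\"uller and B.~Speh, \emph{Absolute convergence of the spectral side of the Arthur trace formula for ${\rm GL}_n$}, Geom. Funct. Anal. \textbf{14} (2004), 58--93.

\bibitem[MT84]{MT84} H.~Maier and G.~Tenenbaum, \emph{On the set of divisors of an integer}, Invent. Math. \textbf{76} (1984), 121--128.

\bibitem[MV74]{MV74} H.~L. Montgomery and R.~C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

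\bibitem[NO20]{NO20} M.~Neururer and T.~Oliver, \emph{Weil's converse theorem for Maass forms and cancellation of zeros}, Acta Arith. \textbf{196} (2020), 387--422.

\bibitem[Oli26]{Oli26} T.~Oliver, \emph{Classification of low degree $L$-data}, arXiv:2612.26399.

\bibitem[Rag99]{Rag99} R.~Raghunathan, \emph{A comparison of zeros of $L$-functions}, Math. Res. Lett. \textbf{6} (1999), 155--167.

\bibitem[Rag24]{Rag24} R.~Raghunathan, \emph{Quotients of $L$-functions: degrees $n$ and $n-2$}, arXiv:2403.13895.

\bibitem[Ram14]{Ram14} D.~Ramakrishnan, \emph{An exercise concerning the selfdual cusp forms on ${\rm GL}(3)$}, Indian J. Pure Appl. Math. \textbf{45} (2014), 777--785.

\bibitem[Sha81]{Sha81} F.~Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. \textbf{103} (1981), 297--355.

\bibitem[Ten86]{Ten86} G.~Tenenbaum, \emph{Sur un probl\`eme de crible et ses applications}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 1--30.

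\end{thebibliography}

\end{document}
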